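\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmmain}{Theorem \ref{t:main}}
\newtheorem*{thmclass}{Theorem \ref{t:class}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Ramsey Degrees of $\Lambda$-Ultrametric Spaces without Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunfeld proved that, for a finite distributive lattice $\Lambda$, the finite $\Lambda$-ultrametric spaces form a Ramsey class once enough subquotient orders are added. We remove distributivity. Over every finite lattice, and even every locally finite one, the Ramsey degree of such an ordered space equals the largest number of its extensions no two of which amalgamate. We then determine the finite lattices for which all these degrees are finite. They are exactly those admitting a countable universal space, and they are recognized by a lattice condition that can be tested in polynomial time. They lie strictly between the upper bounded and the meet-semidistributive lattices. For each of them we give a Ramsey expansion in a finite relational language and compute the associated universal minimal flow.
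\end{abstract}

\maketitle

\section{Introduction}

A $\Lambda$-ultrametric space is a set with a family of equivalence relations indexed, in a meet-preserving way, by a lattice $\Lambda$. Write $\cA_\Lambda$ for the class of finite such spaces. The main theorem of Braunfeld \cite{Br} states that if $\Lambda$ is finite and distributive, then every \emph{well-equipped lift} of $\cA_\Lambda$ by subquotient orders is a Ramsey class. The case of chains is due to Nguyen Van Th\'e \cite{UM}. Kone\v cn\'y \cite{Kon} later placed the distributive case, when amalgamation is strong, in a general theory of semigroup-valued metric spaces. See \cite{HKN,HKNS} for related classes of generalized metric spaces.

Distributivity is what makes $\cA_\Lambda$ an amalgamation class \cite{Lat}. Without it amalgamation can fail, and then so does the Ramsey property. We show that this is the only loss. Let $\deg(A)$ be the Ramsey degree of $A$, and let $\am(A)$ be the supremum of the sizes of families of extensions of $A$, no two of which amalgamate over $A$. The \emph{equipped} lifts, defined below, include the well-equipped ones.

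\begin{thmmain}[Main Theorem]
Let $\Lambda$ be a finite lattice, or more generally a locally finite lattice with a least element, and let $\vec\cA_\Lambda$ be an equipped lift of $\cA_\Lambda$. Then $\deg(A)=\am(A)$ for every $A\in\vec\cA_\Lambda$.
\end{thmmain}

The classes of \cite{Br} have $\am(A)=1$ throughout, so this contains the main theorem of that paper. In general the degrees may be infinite, and most of our effort goes into deciding when they are. The answer uses the following notion.

\begin{definition}\label{d:coll}
Let $\Lambda$ be a finite lattice. A map $\phi\colon\Lambda\to\Lambda$ is a \emph{deflation} if $\phi(b)\le b$ for all $b$, and $b\vee c=b'\vee c$ implies $\phi(b)\vee c=\phi(b')\vee c$. Deflations $\phi,\psi$ are \emph{adjacent at $m\in\Lambda$} if they agree on the interval $[0,m]$, and $\phi(b)\vee a=\psi(b)\vee a$ for all $b$ and all $a\not\le m$. We call $\Lambda$ \emph{collapsible} if some finite sequence of deflations, each adjacent to the next at some element, leads from the identity to the constant map $0$.
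\end{definition}

\begin{thmclass}
For a finite lattice $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\cA_\Lambda$ has finite Ramsey degrees.
\item Some (equivalently, every) equipped lift of $\cA_\Lambda$ by finitely many orders has finite Ramsey degrees.
\item $\cA_\Lambda$ is the age of a reduct of a homogeneous structure in a finite relational language whose age is a Ramsey class.
\item $\cA_\Lambda$ is the age of an $\omega$-categorical space.
\item Some countable $\Lambda$-ultrametric space embeds all countable ones.
\item $\Lambda$ is collapsible.
\end{enumerate}
These conditions can be decided in time polynomial in $|\Lambda|$.
\end{thmclass}

Every upper bounded finite lattice is collapsible, every collapsible lattice is meet-semidistributive, and neither implication reverses (Section \ref{s:ex}). Thus the pentagon $N_5$ has a Ramsey lift in a finite relational language, while $M_3$ has no precompact Ramsey lift. For collapsible $\Lambda$, Theorem \ref{t:flow} describes the universal minimal flow of the isometry group of a canonical universal space.

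The Main Theorem rests on the Ramsey theorem of Evans, Hubi\v cka and Ne\v set\v ril for free amalgamation classes with functions \cite{EHN}. As in \cite{Br}, and before that \cite{HN}, we add an element for each ball, functions for intersections of balls, and a copy of a sort for each order. The new difficulty is that finitely many balls may generate infinitely many.

Theorem \ref{t:class} comes from an analysis of this closure operation. The link between finiteness of a closure and universality is modeled on the work of Cherlin, Shelah and Shi on graphs \cite{CSS}. Our pumping argument is in the tradition of boundedness results for monadic Datalog \cite{CGKV}, and Definition \ref{d:coll} was suggested by the characterization of finite duality by Larose, Loten and Tardif \cite{LLT}. For the general theory of Ramsey degrees in classes without amalgamation, see Ma\v sulovi\'c and Zucker \cite{MZ}.

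Local finiteness is used only to reduce to a finite lattice. We leave the following open.

\begin{question}
Does the Main Theorem hold for every lattice with a least element?
\end{question}

\section{Ramsey Degrees and Free Amalgamation Classes}

Fix a class of finite structures. The \emph{Ramsey degree} $\deg(A)$ is the least $t$ such that for every $B$ and $k$ there is a $C$ with the following property: each $k$-coloring of $\Emb(A,C)$ takes at most $t$ values on $\beta\circ\Emb(A,B)$, for some $\beta\in\Emb(B,C)$. If there is no such $t$, the degree is $\infty$. The class is \emph{Ramsey} if all degrees are $1$. For rigid structures, coloring embeddings is the same as coloring copies.

An \emph{extension} of $A$ is an embedding $e\colon A\to B$. Extensions $e,e'$ \emph{amalgamate} if $\beta e=\beta'e'$ for some embeddings $\beta,\beta'$ into a common member of the class. The next lemma is the argument of Ne\v set\v ril \cite{Nes} that Ramsey classes have amalgamation.

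\begin{lemma}\label{l:lower}
In a class with joint embedding, $\am(A)\le\deg(A)$.
\end{lemma}
\begin{proof}
Suppose no two of $e_i\colon A\to B_i$, $1\le i\le n$, amalgamate, and let $B$ embed every $B_i$. An embedding $A\to C$ factors through at most one $e_i$. Give it the color $i$ if it does, and any color otherwise. Every copy of $B$ then sees $n$ colors.
\end{proof}

We allow partial functions in our languages. Substructures are closed under them, and embeddings preserve both definedness and undefinedness. A \emph{free amalgam} is the union of two structures over a common substructure, with no further relations or function values. A \emph{free amalgamation class} is a hereditary class closed under free amalgams, including those over the empty structure.

\begin{theorem}[{\cite[Theorem 1.3]{EHN}}]\label{t:EHN}
Let $\cK$ be a free amalgamation class of finite structures with relations and partial functions. Then the class $\vec\cK$ of all linearly ordered members of $\cK$ is Ramsey.
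\end{theorem}

\section{$\Lambda$-Ultrametric Spaces and Closures}

Unless stated otherwise, $\Lambda$ is a finite lattice with $0\ne1$. A meet-irreducible $p$ has a unique upper cover, written $p^+$. A \emph{pseudospace} is a set with a symmetric $\Lambda$-valued function $d$ such that $d(x,x)=0$ and $d(x,z)\le d(x,y)\vee d(y,z)$. It is a \emph{$\Lambda$-ultrametric space}, or just a \emph{space}, if distinct points have nonzero distance. Identifying points at distance $0$ turns a pseudospace into a space. A tree with edge lengths in $\Lambda$ is a pseudospace, the distance being the join of the lengths along a path.

The \emph{$a$-ball} $x/a$ is the set $\{y:d(x,y)\le a\}$, tagged with its radius $a$. The next definition follows \cite{Br}.

\begin{definition}
For $a<b$, a \emph{subquotient order from $a$ to $b$} consists of a linear order on the $a$-balls inside each $b$-ball, viewed as a relation on points. Given finitely many pairs $a_i<b_i$, the corresponding \emph{lift} $\vec\cA_\Lambda$ consists of all finite spaces with a subquotient order $<_i$ from $a_i$ to $b_i$ for each $i$. It is \emph{equipped} if every meet-irreducible occurs among the $a_i$. The lift $\vec\cA_\Lambda^{\min}$ has one order $<_p$ from $p$ to $p^+$ for each meet-irreducible $p$, and no others.
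\end{definition}

A well-equipped lift is an equipped lift in which every $a_i$ is meet-irreducible. Subquotient orders on a subspace always extend to the whole space. Lifts have joint embedding: place two structures at a nonzero distance bounding all their distances, and concatenate the orders.

Call $h\colon X\to\Lambda$ \emph{Lipschitz} if $h(x)\le h(y)\vee d(x,y)$ for all $x,y$. Equivalently, $h(x)\vee d(x,y)=h(y)\vee d(x,y)$. Joins of Lipschitz functions are Lipschitz, and on a tree the condition can be checked edge by edge. For any $f\colon X\to\Lambda$, put
\[
Tf(x)=\bigwedge_{y\in X}\bigl(f(y)\vee d(x,y)\bigr),\qquad \bar f=\bigwedge_n T^nf.
\]
The operator $T$ is monotone, $Tf\le f$, and the fixed points of $T$ are the Lipschitz functions. At each point the sequence $T^nf$ is eventually constant, so $\bar f$ is the greatest Lipschitz function below $f$. If $\iota\colon Y\to X$ does not increase distances, then by induction
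\begin{equation}\label{e:pull}
(T^nf)\circ\iota\le T^n(f\circ\iota).
\end{equation}

\begin{definition}
For $A\subseteq X$, let $f_A$ be $0$ on $A$ and $1$ elsewhere. The \emph{closure} of $A$ is the set of balls
\[
\cl_X(A)=\{x/a:\bar f_A(x)\le a<1\}.
\]
A finite space $A$ has \emph{bounded closure} if $|\cl_X(A)|$ is bounded over all finite spaces $X\supseteq A$.
\end{definition}

Since $\bar f_A$ is Lipschitz, the condition on $x/a$ does not depend on the center $x$.

\section{The Class $\cK$}

Fix an equipped lift $\vec\cA_\Lambda$.

\begin{definition}
Let $\cK$ consist of the finite structures partitioned by unary predicates $P_a$ (for $a<1$) and $Q_i$, with the following partial functions.
\begin{enumerate}
\item Maps $\pi_{ab}\colon P_a\to P_b$ for $a\le b<1$, with $\pi_{aa}$ the identity and $\pi_{bc}\pi_{ab}=\pi_{ac}$.
\item Maps $\mu_{ab}$ for $a,b<1$. We require that the map $P_{a\wedge b}\to P_a\times P_b$ given by the two projections is injective, and that $\mu_{ab}$ is its inverse, defined exactly on its image.
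\item Mutually inverse bijections between $P_{a_i}$ and $Q_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:free}
$\cK$ is a free amalgamation class.
\end{lemma}
\begin{proof}
The class is hereditary. In a free amalgam, only injectivity in (2) needs checking. Suppose $z,z'\in P_{a\wedge b}$ come from different factors and have the same two projections. These projections lie in the base, which is closed under $\mu_{ab}$ in both factors. So $z,z'$ lie in the base, and are equal.
\end{proof}

For $X\in\vec\cA_\Lambda$, let $\widehat X\in\cK$ have the $a$-balls of $X$ as $P_a$, with $\pi_{ab}(x/a)=x/b$. We identify $X$ with $P_0$. To order $\widehat X$, we use the following tree.

Given $a<1$, fix a list $p_1,\dots,p_n$ of the meet-irreducibles $p\ge a$, in which larger elements precede smaller ones. Every element is a meet of meet-irreducibles, so $p_1\wedge\dots\wedge p_n=a$ and $p_1\wedge\dots\wedge p_{j-1}\le p_j^+$. The \emph{$a$-tree} has the $(p_1\wedge\dots\wedge p_j)$-balls at level $j$, for $0\le j\le n$. Its leaves are the $a$-balls, and siblings at level $j$ lie in distinct $p_j$-balls inside one $p_j^+$-ball.

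Order such siblings by the first subquotient order with bottom $p_j$, and order $P_a$ lexicographically. In $Q_i$, compare the copies of $x/a_i$ and $y/a_i$ by $<_i$ if $d(x,y)\le b_i$, and otherwise as $x/b_i$ and $y/b_i$ are compared. Finally, arrange the sorts in a fixed order. This makes $\widehat X$ a member of $\vec\cK$. The comparison of two balls depends only on the subquotient orders among the balls containing them.

Write $H_X(A)$ for $\cl_X(A)$ together with the corresponding elements of the $Q_i$.

\begin{lemma}\label{l:gen}
$H_X(A)$ is the substructure of $\widehat X$ generated by $A$. If $X\subseteq Y$, the natural injection $\widehat X\to\widehat Y$ maps $H_X(A)$ into $H_Y(A)$. If this map is onto, it is an isomorphism of ordered structures.
\end{lemma}
\begin{proof}
The set $H_X(A)$ contains $A$ and is closed under the functions. Let $H$ be any substructure containing $A$. For each $x$, the set $\{a:x/a\in H\}\cup\{1\}$ is a filter, say with least element $h(x)$. Since $x/a=y/a$ for $a=h(y)\vee d(x,y)$, the function $h$ is Lipschitz. It vanishes on $A$, so $h\le\bar f_A$ and $H_X(A)\subseteq H$.

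The second assertion follows from \eqref{e:pull}. For the third, the injection preserves the sorts, the order and the unary functions, and in a member of $\cK$ these determine the $\mu_{ab}$.
\end{proof}

\begin{lemma}\label{l:bounded}
If $A\in\vec\cA_\Lambda$ and $\am(A)<\infty$, then $A$ has bounded closure.
\end{lemma}
\begin{proof}
Let $A\subseteq X$, and suppose isometric maps $\iota,\iota'\colon X\to Y$ agree on $A$. The function $x\mapsto d(\iota x,\iota'x)$ is Lipschitz and vanishes on $A$, so $\iota$ and $\iota'$ send each ball of $\cl_X(A)$ to the same ball of $Y$. Hence two expansions of the space $X$ that amalgamate over $A$ must order $\cl_X(A)$ in the same way.

Suppose $p$ is meet-irreducible and $\cl_X(A)$ contains $N>|A|$ balls of radius $p$ inside one $p^+$-ball. One of them misses $A$. In an order with bottom $p$, we can move it to any of $N$ positions relative to the others without changing $A$. So $N\le\am(A)$. Since the closure is closed under enlarging balls, the part of each $a$-tree lying in the closure has branching at most $\max(|A|,\am(A))$.
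\end{proof}

\section{Ramsey Theorems}

Each $K\in\vec\cK$ gives a structure $C(K)\in\vec\cA_\Lambda$ on the set $P_0$. Let $d(x,y)$ be the meet of all $a<1$ with $\pi_{0a}x=\pi_{0a}y$. By (1) and (2), $d(x,y)\le a$ holds exactly when $\pi_{0a}x=\pi_{0a}y$, so this is a space. Inside each $b_i$-ball, read $<_i$ from the order on $Q_i$. If $H$ is a substructure of some $\widehat B$, then every embedding $H\to K$ restricts to an embedding $H\cap B\to C(K)$.

\begin{proposition}\label{p:canon}
Given $A,B\in\vec\cA_\Lambda$ and $k$, there is a $C\in\vec\cA_\Lambda$ as follows. For every $k$-coloring $\chi$ of $\Emb(A,C)$ there is a $\beta\in\Emb(B,C)$ such that, for $e\in\Emb(A,B)$, the color $\chi(\beta e)$ depends only on the isomorphism type of the pair $(H_B(eA),e)$.
\end{proposition}
\begin{proof}
Let $(H_j,e_j)$ represent the finitely many types. Applying Theorem \ref{t:EHN} once for each $j$, we obtain $K\in\vec\cK$ such that any $k$-colorings of the sets $\Emb(H_j,K)$ are simultaneously constant on some copy of $\widehat B$. Take $C=C(K)$, and color $\gamma\in\Emb(H_j,K)$ by $\chi(\gamma e_j)$.
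\end{proof}

Call a finite $X\supseteq A$ \emph{full over $A$} if no finite extension of $X$ enlarges the closure of $A$. In that case the isomorphism type of $H_X(A)$ over $A$ is a \emph{hull} of $A$. Fullness does not depend on the orders. By Lemma \ref{l:gen}, an extension of a full $X$ is full and gives the same hull. If $A$ has bounded closure, every finite $X\supseteq A$ has an extension that is full over $A$.

\begin{theorem}\label{t:finite}
Let $\Lambda$ be finite and $A\in\vec\cA_\Lambda$. If $A$ has bounded closure, then $\deg(A)$ and $\am(A)$ both equal the number of hulls of $A$, which is finite. Otherwise both are infinite.
\end{theorem}
\begin{proof}
The second case follows from Lemmas \ref{l:lower} and \ref{l:bounded}. In the first, hulls have bounded size, so their number $t$ is finite. Full extensions with different hulls do not amalgamate, so $t\le\am(A)\le\deg(A)$. Given $B$, extend it to a structure $B'$ that is full over $eA$ for each $e\in\Emb(A,B)$. Proposition \ref{p:canon}, applied to $A$ and $B'$, leaves at most $t$ colors on $\Emb(A,B)$.
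\end{proof}

For an infinite lattice with a least element, radii are replaced by ideals. An \emph{$I$-ball} is a class of the relation $d(x,y)\in I$. A lift is given by any family of pairs of ideals $I_i\subsetneq J_i$, and it is \emph{equipped} if every completely meet-irreducible ideal occurs among the $I_i$. For a finite lattice and a finite family, this is the earlier definition. A lattice is \emph{locally finite} if its finitely generated sublattices are finite.

\begin{theorem}\label{t:main}
Let $\Lambda$ be a locally finite lattice with a least element, and let $\vec\cA_\Lambda$ be an equipped lift of $\cA_\Lambda$. Then $\deg(A)=\am(A)$ for every $A\in\vec\cA_\Lambda$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:lower} only the upper bound is needed. In finding a witness for $A$ and $B$, we may assume $\emptyset\ne A\subseteq B$ and $|B|\ge2$. Let $\Lambda_0$ be the finite sublattice generated by the distances of $B$. Put $a_i=\max(I_i\cap\Lambda_0)$ and $b_i=\max(J_i\cap\Lambda_0)$. Discard the indices with $a_i=b_i$. Among indices with the same pair $(a_i,b_i)$ and the same order on $B$, keep just one. This gives a lift $\vec\cA_{\Lambda_0}$ by finitely many orders. By repeating orders, we regard it as a subclass of $\vec\cA_\Lambda$, containing $A$ and $B$ and having the same embeddings.

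This lift is equipped. Given a meet-irreducible $p$ of $\Lambda_0$, choose an ideal $I$ of $\Lambda$ maximal subject to $p\in I$ and $p^+\notin I$. All strictly larger ideals contain $p^+$. So $I=I_i$ for some $i$, and then $a_i=p<b_i$.

By Theorem \ref{t:finite}, it now suffices to show that extensions $B_1,B_2\in\vec\cA_{\Lambda_0}$ of $A$ with an amalgam $D=B_1\cup B_2$ in $\vec\cA_\Lambda$ also have one in $\vec\cA_{\Lambda_0}$. As $A\neq\emptyset$, all distances in $D$ lie below the top of $\Lambda_0$. Replace each by the least element of $\Lambda_0$ above it. This preserves the triangle inequality, and the $a$-balls for $a\in\Lambda_0$. For each retained $i$, order the $a_i$-balls inside a $b_i$-ball according to the $I_i$-balls containing them, breaking ties arbitrarily. There are no ties within $B_1$ or within $B_2$, so this is the required amalgam.
\end{proof}

\section{Collapsible Lattices}

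We return to a finite $\Lambda$ and determine when all closures are bounded. Two auxiliary notions are needed.

\begin{definition}
$\Lambda$ has \emph{depth at most $n$} if $\bar f=T^nf$ for every function $f$ on every pseudospace.
\end{definition}

\begin{definition}
A \emph{ratchet} consists of a finite pseudospace $Z$, points $u,w\in Z$, a Lipschitz function $g$ on $Z$, and $\sigma\not\le\tau$ in $\Lambda$, such that:
\begin{enumerate}
\item $g(u)=g(w)=\sigma\le d(u,w)$;
\item every Lipschitz $h\le g$ with $h(u)\le\tau$ has $h(w)\le\tau$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:lattice}
The following are equivalent: every finite space has bounded closure; $\Lambda$ has no ratchet; $\Lambda$ has finite depth; $\Lambda$ is collapsible.
\end{theorem}

The next three lemmas give the equivalence of the first three conditions. The two after them add collapsibility.

\begin{lemma}\label{l:depth}
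If $\Lambda$ has depth at most $n$, then every finite space has bounded closure. Moreover, each ball of $\cl_X(A)$ lies in $\cl_X(S)$ for some $S\subseteq A$ with $|S|\le|\Lambda|^n$.
\end{lemma}
\begin{proof}
Say a ball has \emph{stage $j$} if it is $x/a$ for some $x$ with $T^jf_A(x)\le a$. There are at most $|A||\Lambda|$ balls of stage $0$, for $A$ nonempty. The element $T^{j+1}f_A(x)$ is a meet of at most $|\Lambda|$ elements $c=T^jf_A(y)\vee d(x,y)$. The balls $x/c=y/c$ have stage $j$, and together they determine $x/a$ for each $a\ge T^{j+1}f_A(x)$. By induction, the number of balls of stage $j$ is bounded in terms of $j$ and $|A|$. The same induction shows that $T^jf_S(x)\le T^jf_A(x)$ for some $S\subseteq A$ of size at most $|\Lambda|^j$.
\end{proof}

\begin{lemma}\label{l:wild}
If $\Lambda$ has a ratchet, then some finite space has unbounded closure, and no countable space embeds all countable spaces.
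\end{lemma}
\begin{proof}
Let $G$ be an orientation of a simple graph. We replace each arc by a copy of $Z$, with $u$ at its tail and $w$ at its head. Write $e[v]=u$ or $e[v]=w$ according as $v$ is the tail or the head of $e$. Put $\kappa=d(u,w)$ and $\Delta(x,y)=\kappa\vee d(x,u)\vee d(y,u)$. On the pairs $(e,x)$, with $e$ an arc and $x\in Z$, define
\[
d_G((e,x),(e',y))=
\begin{cases}
d(x,y)&\text{if }e=e',\\
d(x,e[v])\vee d(y,e'[v])&\text{if }e\ne e'\text{ share a vertex }v,\\
\Delta(x,y)&\text{if }e,e'\text{ are disjoint.}
\end{cases}
\]
This value is always at most $\Delta(x,y)$, and its join with $\kappa\vee d(x,u)$ is at least $d(y,u)$. These two facts give the triangle inequality for $(e,x),(e',y),(e'',z)$ if the middle arc $e'$ is disjoint from $e$ or from $e''$. If the three arcs have a common vertex, it follows from the triangle inequality in $Z$. Otherwise $e,e''$ meet $e'$ at opposite ends. The join of the two sides is then at least $d(y,u)\vee d(y,w)\ge\kappa$, and hence at least $\Delta(x,z)$. So $d_G$ defines a pseudospace. By condition (1), $(e,x)\mapsto g(x)$ is Lipschitz on it.

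Let $G_*$ consist of two directed triangles with one common vertex. Let $\alpha$ be a permutation of $\mathbb Z$ fixing every negative integer. Form $G_\alpha$ from $\mathbb Z$ by adding, for each $n$, a directed path of length $3$ from $n$ to $n+1$ and another from $n$ to $\alpha(n)$, with new interior vertices. Wrap the two kinds of path around the two triangles. This gives a map $\rho\colon G_\alpha\to G_*$ that is injective on the arcs at each vertex. For pairs $\xi=(e,x)$ and $\eta=(e',y)$ over $G_\alpha$, let
\[
\delta(\xi,\eta)=
\begin{cases}
d_{G_\alpha}(\xi,\eta)&\text{if }e,e'\text{ meet},\\
g(x)\vee d_{G_*}(\rho\xi,\rho\eta)&\text{otherwise.}
\end{cases}
\]
This is symmetric because $g$ is Lipschitz. In the first case $d_{G_\alpha}(\xi,\eta)=d_{G_*}(\rho\xi,\rho\eta)$. In the second, $d_{G_\alpha}(\xi,\eta)=\Delta(x,y)\ge g(x)$. Thus $\delta$ is always below both displayed expressions, and always above $d_{G_*}(\rho\xi,\rho\eta)$.

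If both sides joined in a triangle inequality fall under the first case, the inequality for $\delta$ follows from that for $d_{G_\alpha}$. Otherwise it follows from that for $d_{G_*}$ and the Lipschitz property of $g$. So we have a countable pseudospace $X_\alpha$.

Each integer $n$ determines a point $[n]$ of $X_\alpha$, up to distance $0$. Representing $[n]$ on the first arc of the path from $n$ to $n+1$ shows that
\begin{equation}\label{e:apart}
\delta([n],[n'])=\sigma\qquad(n\ne n').
\end{equation}
Let $F$ consist of the six copies of $Z$ along the two paths leaving $0$. Through $\rho$, we regard the set $F$ as independent of $\alpha$. Each $(e,x)$ is within $g(x)$ of the point of $F$ with the same image under $\rho$.

Fix $\alpha$, and take the finite subspace consisting of $F$ and the copies of $Z$ along the paths from $j$ to $j+1$, for $0\le j<n$. There $\bar f_F(e,x)\le g(x)$. Applying condition (2) arc by arc gives $\bar f_F([j])\le\tau$ for $0\le j\le n$. By \eqref{e:apart}, the closure of $F$ contains $n+1$ distinct $\tau$-balls. This proves the first assertion.

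Now suppose a countable space $U$ embeds all countable spaces. There are uncountably many $\alpha$ and only countably many maps $F\to U$. So for some $\alpha\ne\alpha'$ there are distance-preserving maps $\iota\colon X_\alpha\to U$ and $\iota'\colon X_{\alpha'}\to U$ that agree on $F$. If arcs $e$ of $G_\alpha$ and $e'$ of $G_{\alpha'}$ have the same image in $G_*$, then $x\mapsto d(\iota(e,x),\iota'(e',x))$ is Lipschitz on $Z$. Passing through $F$ shows that it is at most $g$. Starting at $0$ and applying (2) arc by arc, we get
\[
d(\iota[n],\iota'[n])\le\tau\quad\text{and}\quad d(\iota[\alpha(n)],\iota'[\alpha'(n)])\le\tau\qquad(n\ge0).
\]
Hence $\iota'[\alpha(n)]$ and $\iota'[\alpha'(n)]$ are within $\tau$ for every $n\ge0$. By \eqref{e:apart}, $\alpha=\alpha'$, a contradiction.
\end{proof}

\begin{lemma}\label{l:pump}
If $\Lambda$ has no ratchet, then it has finite depth.
\end{lemma}
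\begin{proof}
Fix $f\colon X\to\Lambda$ and $x\in X$. Consider finite rooted trees $Y$ with a map $\iota\colon Y\to X$ sending the root to $x$, where an edge $yy'$ has length $d(\iota y,\iota y')$. Call a function on a subtree \emph{admissible} if it is Lipschitz and below $f\circ\iota$. Call $Y$ a \emph{certificate} if every admissible function on $Y$ is at most $\bar f(x)$ at the root.

Certificates exist. Indeed, by induction on $n$, some tree forces the value at the root below $T^nf(x)$: write $T^nf(x)$ as a meet of finitely many terms $T^{n-1}f(y)\vee d(x,y)$, and attach the trees for these $y$ to a new root. If a certificate has $N$ vertices, the iteration of $T$ on it stops within $N|\Lambda|$ steps, so $T^{N|\Lambda|}f(x)=\bar f(x)$ by \eqref{e:pull}. It therefore suffices to bound the size of a smallest certificate $Y$ in terms of $\Lambda$.

For each child of a vertex $y$, consider the subtree formed by $y$, that child and its descendants. Record the set of values that admissible functions on this subtree take at $y$. If two children gave the same set, one could be deleted with its descendants. So $y$ has at most $2^{|\Lambda|}$ children.

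Now let $y_0,\dots,y_M$ be a path down from the root. For $i<j$, let $Y_{ij}$ consist of $y_i$ and its descendants, omitting the proper descendants of $y_j$. Put
\[
R_{ij}=\{(h(y_i),h(y_j)):h\text{ is admissible on }Y_{ij}\}.
\]
These relations are closed under coordinatewise joins, and $R_{ij}\circ R_{jl}=R_{il}$, composing from left to right. If $M$ is large enough in terms of $\Lambda$, Ramsey's theorem gives $i_1<\dots<i_5$ on whose pairs $R_{ij}$ has a constant value $R$, and the tree distance $d(y_i,y_j)$ has a constant value $\kappa$. We show that this yields a ratchet. That bounds $M$ and finishes the proof.

Write $a\mathrel\theta b$ for $a\vee\kappa=b\vee\kappa$. Then $R\circ R=R\subseteq\theta$. Delete all of $Y_{i_2i_4}$ except $y_{i_2}$ and $y_{i_4}$, and join these two by an edge. Its length is at most $\kappa$. Suppose $R\circ\theta\circ R\subseteq R$. Then any admissible function on the smaller tree can be redefined on $Y_{i_1i_5}$, keeping its values at $y_{i_1}$ and $y_{i_5}$, so as to be admissible on $Y$. The smaller tree is then a certificate, contrary to minimality. Hence $R\circ\theta\circ R\not\subseteq R$.

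Call $s$ a \emph{loop} if $s\mathrel Rs$. As $R=R\circ R$ and $\Lambda$ is finite, whenever $a\mathrel Rb$ there is a loop $s$ with $a\mathrel Rs\mathrel Rb$. So there are loops $s\mathrel\theta s'$ with $(s,s')\notin R$. Let $\sigma$ be the join of all loops in their $\theta$-class, which is again a loop in that class. By transitivity, $(s,\sigma)\notin R$ or $(\sigma,s')\notin R$. Interchanging the two ends of $Y_{i_1i_2}$ and the names $s,s'$ if necessary, assume $(s,\sigma)\notin R$. Let $\tau$ be the join of all loops $z$ with $s\mathrel Rz$. Then $\tau$ is a loop and $s\mathrel R\tau$. Thus $\tau\mathrel\theta\sigma$ and $\tau<\sigma$.

Glue $|\Lambda|$ copies of $Y_{i_1i_2}$ end to end to form a tree $Z$, with successive end vertices $u_0,\dots,u_{|\Lambda|}$. Call a function on $Z$ admissible if it is so on each copy. Choose an admissible $g$ equal to $\sigma$ at every $u_j$. Let $r$ be the greatest admissible function with $r(u_0)\le\tau$. Since $\tau$ is a loop, $r(u_j)\ge\tau$ for all $j$. Choose $i<j$ with $r(u_i)=r(u_j)$. This common value $z$ is a loop with $s\mathrel R\tau\mathrel Rz$, so $z=\tau$. Put $u=u_0$ and $w=u_j$, and give $Z$ the new distance
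\[
d'(y,y')=d(y,y')\vee r(y)\vee r(y')\qquad(y\ne y').
\]
Then $g$ is Lipschitz for $d'$, and $d'(u,w)=\kappa\vee\tau\ge\sigma$. If $h\le g$ is Lipschitz for $d'$, then $h\vee r$ is Lipschitz for $d$, and so is admissible. If also $h(u)\le\tau$, maximality gives $h\le r$, whence $h(w)\le\tau$. So $(Z,d')$ is a ratchet.
\end{proof}

\begin{lemma}
A collapsible lattice has no ratchet.
\end{lemma}
\begin{proof}
Suppose there is a ratchet. The property $\phi(\sigma)\le\tau$ holds for the deflation $0$ and fails for the identity. It suffices to show that it passes from $\phi$ to any $\psi$ adjacent to $\phi$, say at $m$.

If $\sigma\le m$, then $\psi(\sigma)=\phi(\sigma)$. Otherwise $u\notin w/m$. Let $h$ be $\psi\circ g$ on the ball $w/m$ and $\phi\circ g$ off it. Both $\psi\circ g$ and $\phi\circ g$ are Lipschitz and below $g$. If $x$ is in the ball and $y$ is not, then $a=d(x,y)\not\le m$, so
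\[
\psi(g(x))\vee a=\phi(g(x))\vee a=\phi(g(y))\vee a.
\]
Thus $h$ is Lipschitz. Since $h(u)=\phi(\sigma)\le\tau$, we get $\psi(\sigma)=h(w)\le\tau$.
\end{proof}

Deflations are closed under joins, and joining with a fixed deflation preserves adjacency at $m$. So the deflations reachable from $0$ through adjacencies are closed under joins, and there is a greatest one, $\Phi$. The lattice is collapsible exactly when $\Phi$ is the identity.

\begin{lemma}
A lattice of finite depth is collapsible.
\end{lemma}
\begin{proof}
Let the depth be at most $n$, and fix $b_0\in\Lambda$. Build an infinite rooted tree with a Lipschitz function $g$, equal to $b_0$ at the root, as follows. For every pair $(b,c)$ with $b\vee c=g(x)\vee c$, the vertex $x$ has a child $y$ with $g(y)=b$, joined to it by an edge of length $c$. We count each vertex among its own descendants and ancestors.

Let $\ell(y)$ be the largest $j$ for which there are distinct vertices $x_0,\dots,x_j$, in this order on the path from the root to $y$, with $g(x_i)\le d(x_i,x_{i+1})$ for all $i<j$. Suppose $j=\ell(y)\ge\ell(x)+2$. Then $x_{j-1}$ is not an ancestor of $x$, so $x_{j-1}$ and $x_j$ lie on the path from $x$ to $y$. Hence
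\[
g(x)\le g(x_{j-1})\vee d(x,x_{j-1})\le d(x,y).
\]
Let $f$ equal $g$ where $\ell\le n$, and $0$ elsewhere. By the last inequality and induction, $T^if=g$ where $\ell\le n-i$. So $h=T^nf$ is a Lipschitz function below $g$, equal to $b_0$ at the root, and equal to $0$ where $\ell>n$. Call $x$ \emph{bad} if $h(x)\not\le\Phi(g(x))$.

\begin{claim}
If $x$ is bad and $g(x)\not\le m$, then $x$ has a bad descendant $y$ with $d(x,y)\not\le m$.
\end{claim}

Suppose not. Let $\psi(b)$ be the join of the values $h(y)$, over all descendants $y$ of $x$ with $g(y)=b$. Then $\psi(b)\le b$. If $b\vee c=b'\vee c$, each such $y$ has a child $y'$ at distance $c$ with $g(y')=b'$. Thus $\psi(b)\le\psi(b')\vee c$, and $\psi$ is a deflation.

If $b\le m$, each such $y$ has $d(x,y)\not\le m$, since $g(x)\le b\vee d(x,y)$. So $y$ is not bad, and $\psi(b)\le\Phi(b)$. If $b$ is arbitrary and $a\not\le m$, each such $y$ has a child $y'$ at distance $a$ with $g(y')=b$. This child is not bad, so $\psi(b)\le\Phi(b)\vee a$. Hence $\Phi\vee\psi$ is adjacent to $\Phi$ at $m$, which forces $\psi\le\Phi$. But then $x$ is not bad. This proves the claim.

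Given a bad $x$, choose a bad descendant $y$ with $m=d(x,y)$ maximal. If $g(x)\not\le m$, then $g(y)\not\le m$, and the claim applied to $y$ contradicts maximality. So $g(x)\le d(x,y)$. Also $y\ne x$, since a bad vertex has $g(x)\ne0$. If the root were bad, repeating this step would give a bad vertex with $\ell>n$, where $h$ vanishes. This is impossible, so $b_0\le\Phi(b_0)$.
\end{proof}

This completes the proof of Theorem \ref{t:lattice}.

\begin{proposition}\label{p:poly}
$\Phi$ can be computed in time polynomial in $|\Lambda|$.
\end{proposition}
\begin{proof}
Given a deflation $\phi$ and $m\in\Lambda$, start with $f(b)=\phi(b)$ for $b\le m$, and $f(b)=b\wedge\bigwedge_{a\not\le m}(\phi(b)\vee a)$ for other $b$. Whenever $b\vee c=b'\vee c$, replace $f(b)$ by $f(b)\wedge(f(b')\vee c)$. After at most $|\Lambda|^2$ changes we reach the greatest deflation below the initial $f$. It is above $\phi$, and so it is the greatest deflation adjacent to $\phi$ at $m$.

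Starting from $\phi=0$, increase $\phi$ in this way as long as some $m$ allows it. This happens at most $|\Lambda|^2$ times. At the end, if $\psi\le\phi$ and $\psi'$ is adjacent to $\psi$, then $\phi\vee\psi'$ is adjacent to $\phi$, so $\psi'\le\phi$. Hence $\phi=\Phi$.
\end{proof}

\section{Examples}\label{s:ex}

For distinct meet-irreducibles, write $p\mathrel Dq$ if there is a $c$ with $q\wedge c\le p$ and $q^+\wedge c\not\le p$. A finite lattice is \emph{upper bounded}, that is, an upper bounded homomorphic image of a free lattice, exactly when $D$ has no cycle \cite[Chapter II]{FJN}. A lattice is \emph{meet-semidistributive} if $a\wedge b=a\wedge c$ implies $a\wedge(b\vee c)=a\wedge b$.

\begin{proposition}\label{p:between}
Every upper bounded finite lattice is collapsible, and every collapsible lattice is meet-semidistributive.
\end{proposition}
\begin{proof}
Let $p$ be meet-irreducible, and take a $p$-ball of $\cl_X(A)$ that misses $A$. Choose $x$ in it with $T^jf_A(x)\le p$, where $j\ge1$ is as small as possible. No term $T^{j-1}f_A(y)\vee d(x,y)$ is below $p$. So the meet-irreducibles $q\ge\bar f_A(x)$ with $q\not\le p$ have meet below $p$.

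Among these, take a minimal upward closed set $Q$ with meet below $p$. If $q$ is minimal in $Q$, then $c=\bigwedge(Q\setminus\{q\})$ is below $q^+$ and witnesses $p\mathrel Dq$. The balls $x/q$, for these $q$, are in the closure and determine $x/p$. If $D$ is acyclic, induction bounds the number of $p$-balls in the closure in terms of $|A|$. Every ball is determined by the balls of meet-irreducible radius containing it, so closures are bounded.

For the second assertion, suppose $\tau=a\wedge b=a\wedge c$ is strictly below $\sigma=a\wedge(b\vee c)$. Take a path $u,x,w$ with edge lengths $b,c$, and let $g$ be constantly $\sigma$. If $h\le g$ is Lipschitz and $h(u)\le\tau$, then $h(x)\le\sigma\wedge b=\tau$, and then $h(w)\le\sigma\wedge c=\tau$. This is a ratchet.
\end{proof}

In particular, a finite modular lattice is collapsible only if it is distributive, since otherwise it contains $M_3$.

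\begin{example}
Let $\Lambda$ consist of the subsets of $\{a,b,u,v,w\}$ closed under the rules
\[
v\to w,\quad b\to w,\quad au\to b,\quad uw\to b,\quad bv\to a,
\]
ordered by reverse inclusion. Identify each letter with the set it generates. Then $a^+=1$ and $b^+=w$. The elements $u$ and $v$ witness $b\mathrel Da$ and $a\mathrel Db$, so $\Lambda$ is not upper bounded.

Nevertheless it is collapsible. The balls of $\cl_X(A)$ with these five radii determine the rest. They arise from the balls meeting $A$ by applying the rules at points of $X$, since a family closed under the rules defines a Lipschitz function. No new $u$- or $v$-ball arises. So each new $b$-ball is determined by its $w$-ball together with some $u$-ball meeting $A$.

A new $a$-ball is produced at a point $x$ where $x/v$, and hence $x/w$, meets $A$. There are boundedly many possibilities for $x/b$, and so for $x/a$. A new $w$-ball comes from a $b$-ball produced by $au\to b$. This bounds the number of $w$-balls, and then of $b$-balls.
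\end{example}

\begin{example}
Let $\Lambda$ consist of the intervals of $\{1,2,3,4\}$, including $\emptyset$, ordered by reverse inclusion. It is meet-semidistributive: if $I\cup J$ and $I\cup J'$ span the same interval, each endpoint of that interval lies in $I$ or in $J\cap J'$.

It is not collapsible. Take a path $u,x,y,w$ with edge lengths $\{3\},\{2\},\{3\}$. Let $g$ have the values $\emptyset,\{1\},\{4\},\emptyset$, and let $\tau=\{3\}$. If $h\le g$ is Lipschitz and $3\in h(u)$, then $h(x)\supseteq\{1,2,3\}$, so $h(y)\supseteq\{2,3,4\}$, so $3\in h(w)$. This is a ratchet.
\end{example}

\section{Finite Lifts and the Expansion Property}

In this section all ordered spaces belong to $\vec\cA_\Lambda^{\min}$. The first lemma adapts the order-reversal argument used in \cite[Section 7]{Br}.

\begin{lemma}\label{l:EP}
For every $B\in\vec\cA_\Lambda^{\min}$ there is a $C\in\cA_\Lambda$ all of whose expansions in $\vec\cA_\Lambda^{\min}$ embed $B$.
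\end{lemma}
\begin{proof}
Let $B'$ embed every structure obtained from $B$ by reversing some of its orders. Let $p$ be meet-irreducible. Take two $p$-balls in one $p^+$-ball of $B'$, together with the balls containing them and the copies of all these in the $Q_i$. Since a meet of elements strictly above $p$ is at least $p^+$, this is a substructure of $\widehat{B'}$. Its isomorphism type $S_p$ in $\vec\cK$ depends only on $p$.

By Theorem \ref{t:EHN}, choose $K$ so that any $2$-colorings of the copies of the $S_p$ are simultaneously constant on some copy of $\widehat{B'}$. Let $C$ be the underlying space of $C(K)$, with any orders $<'_p$. Color a copy of $S_p$ according to whether $<'_p$ and $<_p$ agree on its two $p$-balls. If one of these contains no point of $C$, use either color. On a monochromatic copy of $B'$, each $<'_p$ is $<_p$ or its reverse. So $(C,(<'_p))$ embeds $B$.
\end{proof}

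\begin{corollary}\label{c:sum}
For any finite $\Lambda$ and $A\in\cA_\Lambda$, we have $\deg(A)=\sum\am(\vec A)$, where $\vec A$ ranges over the expansions of $A$ in $\vec\cA_\Lambda^{\min}$.
\end{corollary}
\begin{proof}
For the upper bound, expand the given $B$ and apply Theorem \ref{t:finite} to each $\vec A$ in turn. For the lower bound, choose for each $\vec A$ a finite family of pairwise non-amalgamating extensions. By Lemma \ref{l:EP}, there is a space $B$ each of whose expansions embeds them all. Given $C$, fix an expansion of it. Color an embedding $A\to C$ by the expansion it induces on $A$, together with its color from the proof of Lemma \ref{l:lower}. Every copy of $B$ sees all these colors.
\end{proof}

Now suppose $\Lambda$ has depth at most $n$, and put $s=|\Lambda|^n$. For $X$ full over $A$, let $A^X$ be the expansion of $A$ recording, for each tuple $\bar a$ of length at most $2s$, the isomorphism type of $(H_X(\bar a),\bar a)$. By Lemma \ref{l:depth}, finitely many relation symbols suffice. Let $\vec\cA^*_\Lambda$ be the class of all such $A^X$. Starting from unordered spaces, and omitting the order and the sorts $Q_i$, gives a class $\cA^*_\Lambda$ in the same way. Its relations are determined by those of $\vec\cA^*_\Lambda$, and we include them in the language of the latter.

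\begin{proposition}\label{p:lift}
In both classes, $A^X$ determines the hull $H_X(A)$. The class $\vec\cA^*_\Lambda$ is a Fra\"\i ss\'e class with the Ramsey property.
\end{proposition}
\begin{proof}
Suppose $A^X=A^Y$. For $S\subseteq A$ with $|S|\le2s$, there is an isomorphism $H_X(S)\to H_Y(S)$ over $S$. It is unique by Lemma \ref{l:gen}, so these isomorphisms are compatible with restriction. By Lemma \ref{l:depth}, those with $|S|\le s$ cover $H_X(A)$ and $H_Y(A)$, and any two of them have a common extension. Their union is therefore a bijection preserving the sorts, the unary functions, and the order when present. So it is an isomorphism.

If $X$ is full over $A$ and $S\subseteq A$, then $X$ is full over $S$, since $H_X(S)$ is the substructure of $H_X(A)$ generated by $S$. So $\vec\cA^*_\Lambda$ is hereditary. Also $A^X=A^Y$ whenever $Y\supseteq X$. Joint embedding follows by jointly embedding the spaces $X$ and passing to a full extension.

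Given $A^X$, $B^Y$ and $k$, apply Proposition \ref{p:canon} to $A$ and $Y$ to get $C$, and take $W$ full over $C$. Extend a coloring of $\Emb(A^X,C^W)$ arbitrarily to $\Emb(A,C)$. The resulting embedding $Y\to C$ restricts to an embedding $B^Y\to C^W$. This copy is monochromatic, because all embeddings $A^X\to B^Y$ give the same hull. Amalgamation now follows from Lemma \ref{l:lower}.
\end{proof}

\begin{theorem}\label{t:class}
For a finite lattice $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\cA_\Lambda$ has finite Ramsey degrees.
\item Some (equivalently, every) equipped lift of $\cA_\Lambda$ by finitely many orders has finite Ramsey degrees.
\item $\cA_\Lambda$ is the age of a reduct of a homogeneous structure in a finite relational language whose age is a Ramsey class.
\item $\cA_\Lambda$ is the age of an $\omega$-categorical space.
\item Some countable $\Lambda$-ultrametric space embeds all countable ones.
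\item $\Lambda$ is collapsible.
\end{enumerate}
These conditions can be decided in time polynomial in $|\Lambda|$.
\end{theorem}
\begin{proof}
By Theorem \ref{t:finite} and Corollary \ref{c:sum}, condition (1) and both versions of (2) say that all closures are bounded. By Theorem \ref{t:lattice} this is equivalent to (6), and to finite depth. Proposition \ref{p:lift} then gives (3).

A reduct of a homogeneous structure in a finite relational language is $\omega$-categorical. A countable $\omega$-categorical structure embeds every countable structure whose age is contained in its own. So (3) implies (4), and (4) implies (5). By Lemma \ref{l:wild}, (5) excludes ratchets, and hence implies (6). The last assertion follows from Proposition \ref{p:poly}.
\end{proof}

We finish with the universal minimal flow. We use the following form of the correspondence of \cite{KPT}, from \cite[Theorem 5]{NVT}. Let $M$ be a countable homogeneous structure, and $\vec M$ a homogeneous expansion by finitely many relations whose age is a Ramsey class of rigid structures. Suppose it has the \emph{expansion property}: each member of the age of $\vec M$ embeds in all expansions, within that age, of some member of the age of $M$. Then the orbit closure of $\vec M$ in the space of expansions of $M$ is the universal minimal flow of $\Aut(M)$.

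\begin{theorem}\label{t:flow}
Let $\Lambda$ be collapsible, and let $\Gamma$ be the underlying space of the Fra\"\i ss\'e limit of $\vec\cA^*_\Lambda$. The universal minimal flow of $\Aut(\Gamma)$ is the compact metrizable space $\mathcal O$ of all families $(<_p)$, where $p$ ranges over the meet-irreducibles and $<_p$ is a subquotient order on $\Gamma$ from $p$ to $p^+$.
\end{theorem}
\begin{proof}
Let $\vec M$ be the limit, and $M$ its reduct to the language of $\cA^*_\Lambda$. Suppose $A^X\subseteq B^X$ in $\cA^*_\Lambda$, and fix an expansion of $A^X$ in $\vec\cA^*_\Lambda$. By Proposition \ref{p:lift}, its hull becomes $H_X(A)$ when the orders are forgotten. Transport the subquotient orders of this hull to $\cl_X(A)$, and extend them to $X$. This expands $B^X$ compatibly with the given expansion of $A^X$. So $M$ inherits the extension property from $\vec M$, and is homogeneous with age $\cA^*_\Lambda$.

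In both $M$ and $\vec M$, the extension property shows that each finite $A$ lies in a finite $X\subseteq\Gamma$, full over $A$, such that the induced structure on $A$ is $A^X$. Any other full $X'\subseteq\Gamma$ gives the same structure, as one sees by passing to $X\cup X'$. Hence $\Aut(M)=\Aut(\Gamma)$. In the same way, each point of $\mathcal O$ determines an expansion of $M$ with age contained in $\vec\cA^*_\Lambda$. This assignment is continuous, injective and equivariant, and its image contains $\vec M$. By homogeneity of $M$, the orbit of $\vec M$ is dense in the image. So $\mathcal O$ is isomorphic to the orbit closure.

It remains to check the expansion property. Given $A^X\in\vec\cA^*_\Lambda$, apply Lemma \ref{l:EP} to $X$ to get $C$, and take $W$ full over $C$. Every expansion of $C^W$ in $\vec\cA^*_\Lambda$ contains an ordered copy of $X$. Since $X$ is full over $A$, it contains a copy of $A^X$.
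\end{proof}

\end{document}
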